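\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rqe}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Sparse Semi-Algebraic Set Volume Computation\\ on Arbitrary Clique Trees, at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the volume of a basic semi-algebraic subset of $[0,1]^n$ defined by $p$ correlatively sparse polynomial inequalities. Tacchi, Weisser, Lasserre and Henrion decomposed this problem along a clique tree whose sibling cliques are disjoint, and proved convergence without a rate. We remove the disjointness assumption. For every clique tree the volume is the value of a single linear program on measures, whose semidefinite relaxations use moments in the variables of one clique at a time. The relaxation of order $d$ gives an upper bound with error $O((n+p)/d)$, where the constant depends only on the clique size and on the degree. No regularity is assumed. The order $1/d$ is exact for every set whose volume lies strictly between $0$ and $1$. The same upper and lower estimates hold for the existing linear sparse hierarchy and for the dense hierarchy. For well-conditioned sets, whose volume may be exponentially small, a prescribed relative accuracy is reached at an order polynomial in $n$.
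\end{abstract}

\section{Introduction}

This paper deals with certified approximations of the volume of a compact basic semi-algebraic set $\K\subset\R^n$. The exact problem is \#P-hard already for polytopes \cite{DF}. Random walks give efficient approximations for convex bodies \cite{DFK}, but their guarantees are probabilistic. Here $\K$ may be nonconvex, disconnected or singular, and the bounds are deterministic.

\subsection*{The moment approach and its known rates}

Henrion, Lasserre and Savorgnan \cite{HLS} wrote $\vol\K$ as the value of a linear program (LP) on measures. Its semidefinite programming (SDP) relaxations, indexed by an order $d$, give converging upper bounds. Korda and Henrion \cite{KH} proved that the error is $O(1/\log\log d)$. Schlosser, Tacchi and Lazarev \cite{STL} improved this to $O(d^{-1/(6nL)})$, where $L\ge1$ is a \L ojasiewicz exponent of the constraints. With the Stokes constraints of \cite{Las17,TLH} and a smooth boundary, their exponent is close to $1/(2.5\,nL)$. To our knowledge these are the best rates available for general sets.

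For the sublevel set of a single positive quasi-homogeneous polynomial, Henrion and Lasserre \cite{HL} recently obtained $O(1/d)$ and exponential rates from a Stokes identity specific to that case. The optimal effective Positivstellens\"atze of \cite{Blo,ZG} are stated for polynomials of fixed degree, whereas in the volume problem the degree of the polynomial to be certified grows with $d$.

\subsection*{Motivation}

The relaxations of \cite{HLS} involve matrices of size $\binom{n+d}{n}$, which confines them to small $n$. Tacchi, Weisser, Lasserre and Henrion \cite{TWLH} showed how to work with one measure per clique of a clique tree. When the tree is a path they obtain a single LP. Their general theorem \cite[\S6.2]{TWLH} treats branched trees by a sequence of LPs, under the \emph{disjoint intersection property} (DIP): cliques with the same parent must be disjoint. If the DIP fails, the cliques have to be enlarged. In both cases convergence is proved without a rate.

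One would like a scheme governed by the treewidth alone, together with its exact rate of convergence and the dependence of that rate on $n$.

\subsection*{Contribution}

Let $\K\subset[0,1]^n$ be defined by $p$ polynomials of degree at most $D$, and take any clique tree with cliques of size at most $\kappa$.

(i) The volume is the value of one LP with one measure per clique (Theorem \ref{thm:lp}). The moment matrices of its relaxation of order $d$ have size at most $\binom{\kappa+d}{\kappa}$.

(ii) The value $\tau_d$ of this relaxation satisfies
\[
\vol\K\;\le\;\tau_d\;\le\;\vol\K+\Gamma(\kappa,D)\,\frac{n+p}{d}\qquad(d\ge1)
\]
(Theorem \ref{thm:rate}). The constant does not depend on the coefficients of the polynomials or on the shape of the tree.

(iii) If $0<\vol\K<1$, the error is at least $c_\K/d$ for some $c_\K>0$ (Theorem \ref{thm:lower}). The linear dependence on $n$ is also necessary, and Stokes constraints do not improve the worst-case order $1/d$ (Proposition \ref{prop:worst}).

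(iv) For a class of well-conditioned sets, convex or not, relative error $\eta$ is reached by an SDP of size polynomial in $n$, $p$ and $1/\eta$ (Corollary \ref{cor:rel}).

Statements (ii)--(iv) also hold for the unmodified linear hierarchy of \cite{TWLH}. Taking a single clique, they show that the dense hierarchy of \cite{HLS} on a box converges at the exact rate $\Theta(1/d)$.

Several ingredients are borrowed. The LP is a linearized form of the maximum entropy principle on junction trees \cite{WJ}, with the consistent marginals of sparse polynomial optimization \cite{Las06}. Entropy has been combined with moment relaxations in \cite{Ris,Bach}. Smoothing by a polynomial kernel is a standard way to analyze these hierarchies, see \cite{FF}, \cite{KMR} for the sparse case and \cite{GKV} for squared kernels. We use no Positivstellensatz. Instead, at each point where a constraint is violated we use an explicit certificate (Lemma \ref{lem:leak}), and we control its quality on average. This is why no \L ojasiewicz exponent appears.

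\subsection*{A motivating example}

The following set is adapted from \cite[\S6.5]{TWLH}:
\[
\K=\{x\in[0,1]^6:\ x_1^2+x_2^2+x_3^2\le1,\ \ x_2^2+x_4^2+x_5^2\le1,\ \ x_3^2+x_5^2+x_6^2\le1\}.
\]
Its clique tree has the center $\{2,3,5\}$ and three leaves that meet pairwise, so the DIP fails. With $M(u,v)=\max(0,1-u^2-v^2)^{1/2}$,
\[
\vol\K=\int_{[0,1]^3}M(x_2,x_3)\,M(x_2,x_5)\,M(x_3,x_5)\,dx_2\,dx_3\,dx_5 .
\]
The integrand is not a tensor product, so its moments are not products of the moments computed at the leaves. In \cite{TWLH} this is repaired with a clique of four variables. We pass to logarithms, which turn the product into a sum, and only moments in three variables are needed.

\medskip
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:lp} introduces the LP and its relaxations. Section \ref{sec:rate} proves the error bounds, and Section \ref{sec:lower} shows that they are optimal. The kernel is constructed in Appendix \ref{app}.

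\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

Let $\B=[0,1]^n$ and
\[
\K=\{x\in\B:\ g_j(x)\ge0,\ j=1,\dots,p\},
\]
where the $g_j$ are nonzero polynomials of degree at most $D\ge1$. For $A\subset[n]=\{1,\dots,n\}$ we write $x_A=(x_l)_{l\in A}$, and $\mu^A$ for the marginal of a measure $\mu$ on $x_A$. The Lebesgue measure on $\B$ is $\lambda$. Thus $\lambda^A$ is the Lebesgue measure on $[0,1]^A$, and $\lambda^\varnothing$ is a unit point mass.

For linear functionals $L,L'$ on the space $\R[x_A]_{2d}$ of polynomials of degree at most $2d$, we write $L\preceq L'$ if $L(f^2)\le L'(f^2)$ for all $f\in\R[x_A]_d$. This is an inequality between moment matrices. Measures are identified with the functionals that they define. SOS stands for sum of squares.

\subsection{Clique trees and messages}

\begin{defn}
A \emph{clique tree} for $\K$ is a tree on the nodes $1,\dots,m$, rooted at $1$, with sets $C_i$ covering $[n]$ and a partition $J_1,\dots,J_m$ of $\{1,\dots,p\}$ (empty parts allowed), such that:
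\begin{itemize}
\item for each $l\in[n]$, the nodes $i$ with $l\in C_i$ form a subtree;
\item for $j\in J_i$, the polynomial $g_j$ depends only on $x_{C_i}$.
\end{itemize}
\end{defn}

Let $\pi(i)$ be the parent of $i\neq1$. Put $S_i=C_i\cap C_{\pi(i)}$, $S_1=\varnothing$, $R_i=C_i\setminus S_i$, and
\[
\U_i=\{x\in[0,1]^{C_i}:\ g_j(x)\ge0,\ j\in J_i\}.
\]
The sets $R_i$ partition $[n]$. After merging nodes we may assume that none is empty, so that $m\le n$. Let $\kappa=\max_i|C_i|$. Its least possible value is one plus the treewidth of the correlation graph. The letter $\Gamma$ denotes positive constants depending only on $\kappa$ and $D$, and $a\lesssim b$ means $a\le\Gamma b$.

Suppose that each node carries a bounded measurable function $a_i(x_{C_i})\ge0$ and a kernel $\omega_i(x_{S_i},dx_{R_i})$ of bounded mass. Composing the kernels from the root downwards gives a measure $\omega$ on $\R^n$. The \emph{messages} are defined from the leaves upwards by
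\begin{equation}\label{eq:msg}
F_i(x_{C_i})=a_i(x_{C_i})\prod_{\pi(i')=i}M_{i'}(x_{S_{i'}}),\qquad
M_i(x_{S_i})=\int F_i(x_{C_i})\,\omega_i(x_{S_i},dx_{R_i}).
\end{equation}
A variable of $R_i$ occurs only in the subtree rooted at $i$. By Fubini's theorem, $M_i$ is therefore the integral of the product of the functions of this subtree against its kernels. In particular $M_1=\int\prod_i a_i\,d\omega$.

\subsection{The linear hierarchy}

Fix $d\ge1$. A functional $L$ on $\R[x_{C_i}]_{2d}$ is \emph{admissible at $i$} if $L\succeq0$ and $L(g_jf^2)\ge0$ whenever $j\in J_i$ and $\deg(g_jf^2)\le2d$. If $L$ is defined on a clique containing $S_i$, we denote by $L^{S_i}$ its restriction to $\R[x_{S_i}]_{2d}$, and by $L^{S_i}\otimes\lambda^{R_i}$ the functional $f\mapsto L(\int f\,d\lambda^{R_i})$.

When the tree is the path $1,2,\dots,m$, the relaxation of \cite[\S3.2]{TWLH} reads, with the cliques numbered in reverse,
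\begin{equation}\label{eq:lin}
\begin{array}{rl}
\tau_d^{\rm lin}=\max & L_m(1)\\
\text{s.t.}& L_i\text{ admissible at }i,\quad i=1,\dots,m,\\
& L_1\preceq\lambda^{C_1},\qquad L_i\preceq L_{i-1}^{S_i}\otimes\lambda^{R_i},\quad i=2,\dots,m.
\end{array}
\end{equation}
For $m=1$ this is the dense relaxation of \cite{HLS}. A partial integral of a square is SOS, so by induction every feasible point satisfies $L_i\preceq\lambda^{C_i}$.

\section{General sparse volume computation}\label{sec:lp}

\subsection{Computation theorem}

The starting point is that $\vol\K$ is the maximum of $\int_\K(\rho-\rho\log\rho)\,d\lambda$ over densities $\rho\ge0$, and that entropy splits along a clique tree. We make each term of the splitting linear by means of a scalar variable $t$, which represents the inverse of a conditional density.

\begin{lem}\label{lem:feas}
Let the $\omega_i$ be probability kernels on $[0,1]^{R_i}$, and let $\mu_i=(\ind_\K\,\omega)^{C_i}$. Put $\sigma_1=\lambda^\varnothing$ and $\sigma_i=\mu_i^{S_i}$ for $i\ne1$. There are functions $t_i(x_{C_i})$, positive $\mu_i$-almost everywhere and with $\mu_i$-integrable logarithm, such that
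\[
t_i\,\mu_i\le\sigma_i\otimes\omega_i,\qquad \sum_i\int\log t_i\,d\mu_i=0 .
\]
\end{lem}

\begin{proof}
Form the messages with $a_i=\ind_{\U_i}$. They take values in $[0,1]$. Integrate first over the variables introduced strictly below $i$, and then over the other variables outside $C_i$. This gives
\begin{equation}\label{eq:marg}
\mu_i=F_i\cdot(O_i\otimes\omega_i),\qquad \mu_i^{S_i}=M_i\,O_i ,
\end{equation}
where $O_i$ is a measure on $[0,1]^{S_i}$ of mass at most one, and $O_1=\lambda^\varnothing$. Set $t_1=1/F_1$ and $t_i=M_i/F_i$ for $i\ne1$. The domination follows from \eqref{eq:marg}. Each $\log M_i$ is integrable, since $\int M_i|\log M_i|\,dO_i\le1$. On $\K$ we have $F_i=\prod_{\pi(i')=i}M_{i'}$. Hence each $\log t_i$ is integrable, and $\prod_it_i=1$ almost everywhere for $\ind_\K\,\omega$.
\end{proof}

In the next statement $\nu_i$ ranges over the finite nonnegative measures on $\U_i\times(0,\infty)$, with variables $(x_{C_i},t)$, for which $\log t$ is integrable. We write $\mu_i=\nu_i^{C_i}$, and $\sigma_i$ is defined from $\mu_i$ as in Lemma \ref{lem:feas}.

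\begin{thm}\label{thm:lp}
For every clique tree, $\vol\K$ is the value of the LP
\begin{equation}\label{eq:lp}
\begin{array}{rll}
\max\limits_{\nu_1,\dots,\nu_m}&\displaystyle \mu_1(\U_1)+\sum_{i=1}^m\int\log t\;d\nu_i\\[2mm]
\mathrm{s.t.}&\mu_i^{S_i}=\mu_{\pi(i)}^{S_i}, & i=2,\dots,m,\\[1mm]
&(t\,\nu_i)^{C_i}\le\sigma_i\otimes\lambda^{R_i}, & i=1,\dots,m.
\end{array}
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:feas} with $\omega_i=\lambda^{R_i}$, and let $\nu_i$ be the image of $\mu_i$ under $x\mapsto(x,t_i(x))$. This point is feasible and has value $\vol\K$.

Conversely, take a feasible point. All the $\mu_i$ have the same mass $Z$. For $0<\eta<1$, form the messages with $\omega_i=\lambda^{R_i}$ and $a_i=\max(\ind_{\U_i},\eta)$. They lie in $[\eta^m,1]$. Put $v_1=F_1$ and $v_i=F_i/M_i$ for $i\ne1$. We use the inequality
\begin{equation}\label{eq:log}
\log t\le tv-1-\log v\qquad(t,v>0).
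\end{equation}
Together with the domination constraint it yields
\[
\int\log t\,d\nu_i\le\int v_i\,d(\sigma_i\otimes\lambda^{R_i})-Z-\int\log v_i\,d\mu_i .
\]
The first integral on the right equals $Z$ if $i\ne1$, and $M_1$ if $i=1$. In $\sum_i\int\log v_i\,d\mu_i$ the terms $\log M_i$ cancel, by consistency of the marginals, and $\log a_i$ vanishes on $\U_i$. So this sum is zero, and the objective is at most $M_1$. As $\eta\to0$, $M_1$ tends to $\vol\K$.
\end{proof}

\subsection{Semidefinite relaxations}

At order $d$ we replace $t$ by the levels
\[
\theta_k=\e^{k/d}-\e^{-d}\ge0,\qquad k=-d^2,\dots,d^2 .
\]
The unknowns are functionals $L_{i,k}$ on $\R[x_{C_i}]_{2d}$. Write $L_i=\sum_kL_{i,k}$, $\sigma_1=\lambda^\varnothing$, and $\sigma_i=L_i^{S_i}$ for $i\neq1$. The relaxation is the SDP
\begin{equation}\label{eq:sdp}
\begin{array}{rll}
\tau_d=\max&\displaystyle L_1(1)+\sum_{i,k}\frac{k+1}{d}\,L_{i,k}(1)+m\,\e^{-d}\\[3mm]
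\text{s.t.}&L_{i,k}\text{ admissible at }i&\text{for all }i,k,\\[1mm]
&L_i^{S_i}=L_{\pi(i)}^{S_i}&\text{for }i\ne1,\\[1mm]
&\sum_k\theta_kL_{i,k}\preceq\sigma_i\otimes\lambda^{R_i},\qquad L_i\preceq\lambda^{C_i}&\text{for all }i.
\end{array}
\end{equation}
The last constraint holds at the optimal solution of \eqref{eq:lp} constructed above. It makes the feasible set compact. There are $m(2d^2+1)$ moment vectors, each in at most $\kappa$ variables.

From now on $\tau$ denotes $\tau_d$ or, when the tree is a path, either of $\tau_d$ and $\tau_d^{\rm lin}$.

\begin{lem}\label{lem:valid}
Let the $\omega_i$ be probability kernels on $[0,1]^{R_i}$ such that every $\omega_i(x_{S_i},\cdot)$ has the same moments as $\lambda^{R_i}$ up to degree $2d$. Then $\tau\ge\omega(\K)$. In particular,
\begin{equation}\label{eq:trivial}
\vol\K\le\tau\le1+3m/d .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:lin}, take $L_i=(\ind_{\U_1}\cdots\ind_{\U_i}\,\omega)^{C_i}$. As measures, $L_1=\ind_{\U_1}\omega_1$ and $L_i=\ind_{\U_i}(L_{i-1}^{S_i}\otimes\omega_i)$. By the moment assumption this point is feasible. Its value is $\omega(\K)$.

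For \eqref{eq:sdp}, take $\mu_i$ and $t_i$ from Lemma \ref{lem:feas}. For $t>0$ let $k(t)$ be the point of $[-d^2,d^2]$ nearest to $\lfloor d\log t\rfloor$. Then
\[
\theta_{k(t)}\le t,\qquad \log t\le\frac{k(t)+1}{d}+t\,\e^{-d}.
\]
Let $L_{i,k}$ be the restriction of $\mu_i$ to $\{k(t_i)=k\}$. Admissibility and consistency are clear. The first domination constraint follows from $\theta_{k(t)}\le t$ and the moment assumption. Integrating from the leaves upwards shows that $\omega$ and $\lambda$ have the same moments up to degree $2d$, which gives the second. Since $\int t_i\,d\mu_i\le1$, the objective is at least $\omega(\K)+\sum_i\int\log t_i\,d\mu_i=\omega(\K)$.

The choice $\omega_i=\lambda^{R_i}$ gives the left side of \eqref{eq:trivial}. Clearly $\tau_d^{\rm lin}\le1$. In \eqref{eq:sdp}, all $L_i(1)$ have a common value $Z\le1$. Using $k/d\le\theta_k+\e^{-d}-1$, the objective is at most $Z+\sum_i(\sigma_i(1)-Z)+m(1/d+2\e^{-d})\le1+3m/d$.
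\end{proof}

\section{Rate of convergence}\label{sec:rate}

\subsection{A polynomial kernel}

Let $Y=[-1,2]$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:kernel}
Let $N\ge17$ be odd, let $s\ge1$ be an integer, and put $\eps=16(16/N)^{2s}$. There is a univariate polynomial $\varphi$, the square of a polynomial of degree $(N-1)(s+1)$, such that
\begin{equation}\label{eq:kernel}
\int_{-2}^2u^{2s}\varphi(u)\,du\le16\Big(\frac4N\Big)^{2s},\qquad\int_{-2}^2\varphi(u)\,du\le1+\eps ,
\end{equation}
and such that $P(x):=\int_Y\varphi(x-y)\,dy\ge1$ for every $x\in\R$.
\end{lem}

Put $\Lambda(y)=\int_0^1\varphi(x-y)\,dx$. For $A\subset[n]$ define
\[
\Phi_A(x,y)=\prod_{l\in A}\varphi(x_l-y_l),\qquad P_A(x)=\prod_{l\in A}P(x_l),\qquad\Lambda_A(y)=\prod_{l\in A}\Lambda(y_l).
\]
Integrals in $y$ are taken over powers of $Y$. We assume that
\begin{equation}\label{eq:param}
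(s+1)(\kappa N+D)\le d,\qquad n\eps\le1 .
\end{equation}
The first condition ensures that all polynomials to which we apply a functional have degree at most $2d$. By \eqref{eq:kernel}, $\Lambda\le1+\eps$ on $Y$ and $1\le\int\Lambda=\int_0^1P\le1+\eps$. So both $\Lambda_A$ and $\int\Lambda_A$ are at most $(1+\eps)^{|A|}\le1+2|A|\eps\le3$.

The polynomial $P-1$ is univariate and nonnegative, hence SOS. Consequently $P_A-1$ is SOS. For a bounded measurable function $f$ on $Y^A$, let $\hat f(x_A)=\int\Phi_A(x,y)f(y)\,dy$. This polynomial is SOS if $f\ge0$.

\subsection{From moment vectors to densities}

Fix an optimal solution of the relaxation with value $\tau$. For $y\in Y^{C_i}$ define
\[
\rho_i(y)=L_i\big(\Phi_{C_i}(\cdot,y)\big).
\]
In both relaxations $L_i$ is admissible at $i$ and $L_i\preceq\lambda^{C_i}$. Hence $0\le\rho_i\le\Lambda_{C_i}$. The next lemma bounds $\rho_i$ at the points that violate a constraint.

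\begin{lem}\label{lem:leak}
If $j\in J_i$ and $g_j(y)<0$, then for every integer $1\le r\le s$,
\[
\rho_i(y)\le\int_{[0,1]^{C_i}}\Phi_{C_i}(x,y)\Big(1-\frac{g_j(x)}{g_j(y)}\Big)^{2r}dx .
\]
\end{lem}

\begin{proof}
Put $G=g_j/|g_j(y)|$ and $\Phi=\Phi_{C_i}(\cdot,y)$. The polynomial $\Phi\,((1+G)^{2r}-1)$ is a nonnegative combination of the $\Phi\,G^b$, $1\le b\le2r$. Each of these is a square or $g_j$ times a square. By admissibility, $L_i(\Phi)\le L_i(\Phi\,(1+G)^{2r})$. The polynomial $\Phi\,(1+G)^{2r}$ is a square, so we conclude with $L_i\preceq\lambda^{C_i}$.
\end{proof}

We now repeat the second half of the proof of Theorem \ref{thm:lp} with the densities $\rho_i$. They are only approximately consistent, and this produces the last term below.

\begin{prop}\label{prop:round}
Assume \eqref{eq:param}. For all measurable functions $a_i:Y^{C_i}\to[\e^{-d},1]$,
\begin{equation}\label{eq:round}
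\tau\le\e^{2m/d}\int\Lambda_{[n]}\prod_ia_i\,dy+3\sum_i\int\rho_i\log\frac1{a_i}\,dy+\Gamma\,(n^2d\,\eps+n\,\e^{-d}).
\end{equation}
\end{prop}

\begin{proof}
Form the messages \eqref{eq:msg} with the functions $a_i$ and the kernels $\Lambda_{R_i}(y)\,dy$ on $Y^{R_i}$. Then $\e^{-md}\le M_i\le3$, and $M_1$ is the first integral in \eqref{eq:round}. For any functional $L$ on $\R[x_{C_i}]_{2d}$, any $A\subset C_i$ and any bounded $f$ on $Y^A$, we have
\begin{equation}\label{eq:ident}
\int f(y_A)\,L\big(\Phi_{C_i}(\cdot,y)\big)\,dy-L(\hat f)=L\big((P_{C_i\setminus A}-1)\,\hat f\,\big).
\end{equation}

\emph{The linear relaxation.} Put $M_{m+1}=1$, so that $F_i=a_iM_{i+1}$. Since $1-a\le\log(1/a)$,
\[
\int\rho_iM_{i+1}\le\int\rho_iF_i+3\int\rho_i\log\frac1{a_i}.
\]
For $i\ge2$ the domination constraint gives $\rho_i(y)\le L_{i-1}(\Phi_{S_i}(\cdot,y))\,\Lambda_{R_i}(y)$. Therefore
\[
\int\rho_iF_i\le L_{i-1}(\hat M_i)\le\int\rho_{i-1}M_i ,
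\]
where the last step is \eqref{eq:ident} with $f=M_i\ge0$. Also $\int\rho_1F_1\le M_1$ and $L_m(1)\le\int\rho_m$. Chaining these inequalities proves \eqref{eq:round}.

\emph{The general relaxation.} Let $\rho_{i,k}(y)=L_{i,k}(\Phi_{C_i}(\cdot,y))\ge0$, so that $\rho_i=\sum_k\rho_{i,k}$. The polynomials $\|f\|_\infty P_A\pm\hat f$ are SOS. So for $L=L_{i,k}$ the right side of \eqref{eq:ident} is at most
\[
\|f\|_\infty\,L_{i,k}(P_{C_i}-P_A)\le\|f\|_\infty\,L_{i,k}(P_{C_i}-1)
\]
in absolute value. Summing over $k$ and using $L_i\preceq\lambda^{C_i}$, we get
\begin{equation}\label{eq:approx}
\sum_k\Big|\int f\rho_{i,k}-L_{i,k}(\hat f)\Big|\le2\kappa\eps\,\|f\|_\infty .
\end{equation}
Let $Z$ be the common value of the $L_i(1)$, and let $z_i=\int\rho_i=L_i(P_{C_i})$. Then $Z\le z_i\le Z+2\kappa\eps$. Since $|k+1|/d\le d+1$, the case $A=\varnothing$ of \eqref{eq:approx} gives
\begin{equation}\label{eq:obj}
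\tau_d\le z_1+\sum_iQ_i+\Gamma\,nd\eps+m\,\e^{-d},\qquad Q_i:=\sum_k\frac{k+1}{d}\int\rho_{i,k}.
\end{equation}

Put $v_1=\e^{m/d}F_1$ and $v_i=F_i/M_i$ for $i\ne1$. Inequality \eqref{eq:log} with $t=\theta_k+\e^{-d}=\e^{k/d}$ yields
\[
Q_i\le\int v_i\sum_k\theta_k\rho_{i,k}+\e^{-d}\int v_i\rho_i-z_i+\frac{z_i}{d}-\int\rho_i\log v_i .
\]
Let $i\ne1$. Then $\sum_k\theta_k\rho_{i,k}(y)\le L_i(\Phi_{S_i}(\cdot,y))\,\Lambda_{R_i}(y)$ and $\int v_i\Lambda_{R_i}\,dy_{R_i}=1$. So the first integral is at most $L_i(P_{S_i})\le z_i$, and the second is at most $\int\Lambda_{S_i}\le3$. For $i=1$ both integrals are at most $\e^{m/d}M_1$. Since $1+\e^{-d}\le\e^{m/d}$,
\begin{equation}\label{eq:sumQ}
z_1+\sum_iQ_i\le\e^{2m/d}M_1+3m\,\e^{-d}+\frac1d\sum_iz_i-\sum_i\int\rho_i\log v_i .
\end{equation}
By \eqref{eq:msg},
\[
-\sum_i\int\rho_i\log v_i=-\frac md\,z_1+\sum_i\int\rho_i\log\frac1{a_i}+\sum_{i\ne1}\Big(\int\rho_i\log M_i-\int\rho_{\pi(i)}\log M_i\Big).
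\]
The first term on the right cancels $\frac1d\sum_iz_i$ up to $2\kappa\eps m/d$. For $f=\log M_i$ we have $L_i(\hat f)=L_{\pi(i)}(\hat f)$ by consistency. By \eqref{eq:approx}, each bracket is thus at most $4\kappa\eps\|\log M_i\|_\infty\lesssim nd\eps$. Substituting in \eqref{eq:sumQ} and \eqref{eq:obj} proves \eqref{eq:round}.
\end{proof}

\subsection{Convergence theorem}

\begin{thm}\label{thm:rate}
For every $\K$, every clique tree and every $d\ge1$,
\[
\vol\K\le\tau\le\vol\K+\Gamma\,\frac{n+p}{d},
\]
where $\Gamma$ depends only on $\kappa$ and $D$.
\end{thm}

\begin{proof}
By \eqref{eq:trivial} we may assume that $d\ge\Gamma_0(n+p)$, with $\Gamma_0=\Gamma_0(\kappa,D)$ as large as we wish. Take $s=D+1$, and let $N$ be the largest odd integer with $(s+1)(\kappa N+D)\le d$. Then $N\ge17$, $d\lesssim N$ and $\eps\lesssim d^{-4}$. So \eqref{eq:param} holds, and the last term of \eqref{eq:round} is $\lesssim n/d$. By \eqref{eq:kernel} and H\"older's inequality,
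\begin{equation}\label{eq:mom}
\int_{-2}^2|u|^b\varphi(u)\,du\lesssim N^{-b}\qquad(0\le b\le2s).
\end{equation}

\emph{Step 1: a local scale for each constraint.} For $j\in J_i$ and almost every $y\in Y^{C_i}$, let $h_j(y)$ be the maximum of $|\partial_lf(y)/f(y)|$ over $l\in C_i$ and over the derivatives $f=\partial^\beta g_j$, $|\beta|\ge0$, that do not vanish identically. By induction on $|\alpha|$, we have $|\partial^\alpha g_j|\le h_j^{|\alpha|}|g_j|$. Taylor's formula then gives
\begin{equation}\label{eq:taylor}
\Big|1-\frac{g_j(x)}{g_j(y)}\Big|\le\sum_{b=1}^D\big(h_j(y)\,\|x-y\|_1\big)^b .
\end{equation}
On almost every line in direction $l$, such an $f$ is a nonzero polynomial with at most $D$ complex roots $\xi$, and $|\partial_lf/f|\le\sum_\xi|y_l-\xi|^{-1}$. This sum exceeds $u>0$ only on a set of length at most $2D^2/u$. By Fubini's theorem, $\vol\{h_j>u\}\lesssim1/u$. Hence $w_j:=\min(1,h_j/N)$ satisfies
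\begin{equation}\label{eq:weak}
\int w_j^{3/2}\,dy=\frac32\int_0^1u^{1/2}\vol\{w_j>u\}\,du\lesssim\frac1N .
\end{equation}
We claim that
\begin{equation}\label{eq:rhow}
\rho_i\lesssim w_j^2\qquad\text{almost everywhere on }\{g_j<0\}.
\end{equation}
Where $h_j\le N$, this follows from Lemma \ref{lem:leak} with $r=1$, together with \eqref{eq:taylor} and \eqref{eq:mom}. Where $h_j>N$, it follows from $\rho_i\le3$.

\emph{Step 2: choice of the functions $a_i$.} Let $\alpha_j=\max(w_j^2,1/N)$ on $\{g_j<0\}$, and $\alpha_j=1$ elsewhere. Let $a_i=\min_{j\in J_i}\alpha_j$, with $a_i=1$ if $J_i=\varnothing$. Then $\e^{-d}\le a_i\le1$. Since $w^2\log(1/w^2)\le4w^{3/2}$, estimates \eqref{eq:rhow} and \eqref{eq:weak} give
\[
\sum_i\int\rho_i\log\frac1{a_i}\le\sum_i\sum_{j\in J_i}\int\rho_i\log\frac1{\alpha_j}\lesssim\frac pN .
\]
Next, on $Y^n$,
\[
\prod_ia_i\le\ind_\K+\sum_{l=1}^n\ind_{\{y_l\notin[0,1]\}}+\sum_{j=1}^p\Big(w_j^2+\frac1N\Big).
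\]
Integrate against $\Lambda_{[n]}$. The first term contributes at most $\vol\K+2n\eps$. The first sum contributes $\lesssim n/N$, because $\int_{Y\setminus[0,1]}\Lambda\le\int_{-2}^2|u|\varphi(u)\,du$. The second sum contributes $\lesssim p/N$ by \eqref{eq:weak}. Finally $\e^{2m/d}-1\lesssim n/d$, and Proposition \ref{prop:round} completes the proof.
\end{proof}

\begin{rqe}
Lower bounds on the volume follow from the splitting of $\B\setminus\K$ used in \cite[\S3.3]{TWLH}. The sets $\{x\in\B:g_1\ge0,\dots,g_{j-1}\ge0,\ -g_j\ge0\}$, $1\le j\le p$, admit the same clique tree as $\K$, and their volumes add up to $1-\vol\K$. Relaxing each of them gives a lower bound on $\vol\K$ with error $\lesssim p(n+p)/d$.
\end{rqe}

\subsection{Small volumes}

In high dimension $\vol\K$ is often exponentially small, and an additive estimate says little. We therefore give a multiplicative one. As in bounded-treewidth polynomial optimization \cite{BM}, it involves a tolerance on the constraints.

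Multiplying $g_j$ by a positive constant does not change the relaxations. So we may assume that each $g_j$ is $1$-Lipschitz on $Y^n$ for the norm $\|\cdot\|_\infty$. Let
\[
\K_\delta=\{y\in[-\delta,1+\delta]^n:\ g_j(y)\ge-\delta,\ j=1,\dots,p\}.
\]

\begin{thm}\label{thm:rel}
Let $c=1/(17\kappa+D)$. For $0<\delta\le1/2$ and $d\ge n$,
\[
\tau\le\e^{2m/d}\,\vol\K_\delta+\Gamma\,(n+p)^2\,d\;\e^{-c\delta d}.
\]
\end{thm}

\begin{proof}
Put $\zeta=\e^{-c\delta d}\ge\e^{-d}$. Let $N$ be the least odd integer with $N\ge16/\delta$, and let $s=\lfloor d/(\kappa N+D)\rfloor-1$. Then $N\le17/\delta$ and $s+2>c\delta d$. If $s<1$, then $\zeta>\e^{-2}$ and the claim follows from \eqref{eq:trivial}. Otherwise \eqref{eq:kernel} gives
\begin{equation}\label{eq:tail}
\eps\le16\cdot4^{-s}\lesssim\zeta,\qquad\int_{-2}^2(u/\delta)^{2s}\varphi(u)\,du\le16\cdot16^{-s}\lesssim\zeta .
\end{equation}
If $n\eps>1$, the claim again follows from \eqref{eq:trivial}. So we may assume \eqref{eq:param}.

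Let $a_i(y)=1$ if $g_j(y)\ge-\delta$ for all $j\in J_i$, and $a_i(y)=\e^{-d}$ otherwise. If $g_j(y)<-\delta$, then $|1-g_j(x)/g_j(y)|\le\max_{l\in C_i}|x_l-y_l|/\delta$. Lemma \ref{lem:leak} with $r=s$ and \eqref{eq:tail} then give $\rho_i(y)\lesssim\zeta$. Hence $\sum_i\int\rho_i\log(1/a_i)\lesssim pd\zeta$. Moreover,
\[
\prod_ia_i\le\ind_{\K_\delta}+\sum_{l=1}^n\ind_{\{y_l\notin[-\delta,1+\delta]\}}+\e^{-d}.
\]
The integral of the first term against $\Lambda_{[n]}$ is at most $(1+\eps)^n\min(\vol\K_\delta,1)\le\vol\K_\delta+2n\eps$. By \eqref{eq:tail}, the other terms contribute $\lesssim n\zeta$. We conclude with Proposition \ref{prop:round}.
\end{proof}

\begin{cor}\label{cor:rel}
Let $\K\ne\varnothing$ and $0<r\le1/2$. Suppose that
\begin{equation}\label{eq:cond}
\vol\K_\delta\le(1+\delta/r)^n\vol\K\qquad(0<\delta\le1/2).
\end{equation}
Then, for $0<\eta<1$, we have $\vol\K\le\tau\le(1+\eta)\vol\K$ as soon as
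\[
d\ge\Gamma\,\frac{n}{r\eta}\Big(n\log\frac1r+\log\frac{n+p}{\eta}\Big).
\]
For fixed $\kappa$ and $D$, an SDP of size polynomial in $n$, $p$, $1/r$ and $1/\eta$ therefore suffices.
\end{cor}

\begin{proof}
The set $\K_{1/2}$ contains the unit cube centered at any point of $\K$. So \eqref{eq:cond} gives $\vol\K\ge(1+1/(2r))^{-n}\ge r^n$. Apply Theorem \ref{thm:rel} with $\delta=r\eta/(8n)$. Since $d\ge16n/\eta$, the first term is at most $\e^{\eta/4}\vol\K\le(1+\eta/2)\vol\K$. Since $d\,\e^{-c\delta d}\le\frac{2}{c\delta}\e^{-c\delta d/2}$, the second is at most $\eta r^n/2$ when $\Gamma$ is large enough.
\end{proof}

Condition \eqref{eq:cond} holds if the $g_j$ are concave on $Y^n$ and some $z\in[r,1-r]^n$ satisfies $g_j(z)\ge r$ for all $j$. Indeed, $y\mapsto(ry+\delta z)/(r+\delta)$ then maps $\K_\delta$ into $\K$.

It also holds, with $r=1/6$, for the nonconvex set $\{x\in\B:x_lx_{l+1}\le1/2,\ l<n\}$ studied numerically in \cite{TWLH}. Here $g_l=(1/2-x_lx_{l+1})/4$. For $y\in\K_\delta$ we have
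\[
(y_l+\delta)(y_{l+1}+\delta)\le\tfrac12+6\delta+3\delta^2\le\tfrac12(1+6\delta)^2,
\]
so the point with coordinates $(y_l+\delta)/(1+6\delta)$ lies in $\K$.

\section{Optimality of the rate}\label{sec:lower}

The lower bounds of this section come from measures that share their low-order moments with $\lambda$. They are not caused by the discretization of $t$.

\subsection{A lower bound for every set}

\begin{thm}\label{thm:lower}
Suppose that $0<\vol\K<1$, and fix a clique tree. There is $c_\K>0$ such that $\tau\ge\vol\K+c_\K/d$ for all $d\ge1$.
\end{thm}

\begin{proof}
Form the messages with $a_i=\ind_{\U_i}$ and $\omega_i=\lambda^{R_i}$. The measures $O_i$ in \eqref{eq:marg} then have densities, also denoted by $O_i$. Call a node $i$ \emph{deficient} if $M_i<1$ on a subset of $\K$ of positive volume. The root is deficient, since $M_1=\vol\K$. Fix a deficient node $i$ with no deficient child. Then $F_i=1$ almost everywhere on $\K$. By \eqref{eq:marg},
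\[
O_iF_i=O_i\ind_E\quad\text{almost everywhere},\qquad E:=\{F_i>0\}\subset[0,1]^{C_i}.
\]
The set $E$ is semi-algebraic by the Tarski--Seidenberg theorem. Indeed, $F_i$ is the volume of a section of a semi-algebraic set, and it is positive exactly when this section has nonempty interior.

Since $i$ is deficient, \eqref{eq:marg} shows that $O_i>0$ and $0<M_i<1$ on a set of points $x_{S_i}$ of positive measure. For almost all of them, the section of $E$ in $[0,1]^{R_i}$ has volume $M_i$. Its indicator is then not almost everywhere constant, so it cannot be almost everywhere independent of each variable. Hence there is $l\in R_i$ with the following property. Let $X$ be the set of $x'=x_{C_i\setminus\{l\}}$ for which the section $E_{x'}\subset[0,1]$ has length strictly between $0$ and $1$. Then $\int_XO_i\,dx'>0$.

For $x'\in X$ the section $E_{x'}$ is a finite union of points and intervals. So there are $u$ and $\eta>0$ such that $[u-\eta,u+\eta]\subset[0,1]$, one of the intervals $(u-\eta,u)$ and $(u,u+\eta)$ lies in $E_{x'}$, and the other is disjoint from it. By semi-algebraic choice, $u$ and $\eta$ can be taken to be measurable functions of $x'$.

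We now use the classical extremal function of $L^1$ polynomial approximation,
\[
\chi(\cos\vartheta)=\operatorname{sign}\sin\big((2d+2)\vartheta\big),\qquad0\le\vartheta\le\pi .
\]
It is orthogonal on $[-1,1]$ to every polynomial $f$ of degree at most $2d$, because $f(\cos\vartheta)\sin\vartheta$ is a sine polynomial of degree less than $2d+2$. The alternating sum of the lengths of the intervals between its sign changes gives
\[
\Big|\int_0^1\chi\Big|=\Big|\int_{-1}^0\chi\Big|=\tan\frac{\pi}{4d+4}\ge\frac{\pi}{8d}.
\]
Let $\psi(x_{C_i})=\pm\chi((x_l-u)/\eta)$ if $x'\in X$ and $|x_l-u|<\eta$, and $\psi=0$ otherwise. For each $x'$, choose the sign so that $\int\psi\ind_E\,dx_l\ge0$. Replace the kernel at node $i$ by $(1+\psi)\lambda^{R_i}$. It is nonnegative, and its moments up to degree $2d$ are unchanged. Lemma \ref{lem:valid} gives
\[
\tau-\vol\K\ge\int\psi\,O_iF_i\,dx_{C_i}\ge\frac{\pi}{8d}\int_XO_i\,\eta\,dx'.
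\]
The last integral is positive and does not depend on $d$.
\end{proof}

\subsection{Dimension and Stokes constraints}

Stokes constraints \cite{Las17} are equations of the form $L(\partial_l(hf))=0$, with $h$ vanishing on the boundary of the set. Any constraints satisfied by the feasible point of Lemma \ref{lem:valid} for $\omega=\lambda$ may be added to the relaxations. Theorems \ref{thm:rate} and \ref{thm:rel} remain true, since the value can only decrease and stays above $\vol\K$. Theorem \ref{thm:lower} may fail for the strengthened relaxations, as the exponential rate of \cite{HL} indicates. The uniform rate, however, does not improve.

\begin{prop}\label{prop:worst}
\begin{enumerate}
\item[(a)] For all $n,d\ge1$ there is an instance with $\kappa=1$, $D=2$ and $p=n$ such that
\[
\tau-\vol\K\ge1-\Big(1-\frac1{d+2}\Big)^n\ge\frac12\min\Big(1,\frac n{d+2}\Big).
\]
\item[(b)] There is an absolute constant $c_0>0$ with the following property. For each $d\geq1$ there is an interval $\K$, defined by one quadratic inequality, such that $\tau-\vol\K\ge c_0/d$, even if $L_1$ is subjected to any homogeneous linear constraints satisfied by $\ind_\K\lambda$.
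\end{enumerate}
\end{prop}

\begin{proof}
(a) The Gauss--Legendre rule with $d+1$ nodes is a probability measure on $[0,1]$ with the same moments as the Lebesgue measure up to degree $2d$. Its nodes cut $[0,1]$ into $d+2$ intervals. Let $(\alpha,\beta)$ be a longest one, and put $g_l=(x_l-\alpha)(x_l-\beta)$ and $C_l=\{l\}$. Then $\vol\K\le(1-1/(d+2))^n$. If every $\omega_l$ is the Gauss--Legendre rule, then $\omega(\K)=1$. Apply Lemma \ref{lem:valid}.

(b) The orthonormal Legendre polynomials of $[0,1]$ are uniformly bounded on $[1/4,3/4]$, see \cite[Theorem 7.3.3]{Sze}. So there is $A\ge1$ such that $f^2\le Ad\int_0^1f^2$ on $[1/4,3/4]$ whenever $\deg f\le d$. Let $\K$ be the interval of length $1/(2Ad)$ centered at $1/2$. Then $L_1=2\,\ind_\K\lambda$ satisfies $L_1\preceq\lambda$, as well as all the added constraints. It is feasible for \eqref{eq:lin}, and also for \eqref{eq:sdp} when placed at the level $k=0$. Hence $\tau\ge2\vol\K$.
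\end{proof}

\section*{Conclusion}

\subsection*{Our results}

Volume computation by moment relaxations requires no assumption on the clique tree. The moment matrices have the size dictated by the treewidth, and every relaxation gives an upper bound. For each set of volume strictly between $0$ and $1$, the error is of exact order $1/d$. This holds for the hierarchy introduced here, for the linear hierarchy of \cite{TWLH} and for the dense hierarchy of \cite{HLS}.

\subsection*{Limitations and future work}

The constant $\Gamma$ has not been optimized, and we report no numerical experiments. Problem \eqref{eq:sdp} is a single coupled SDP, and we have not analyzed the node-by-node scheme of \cite{TWLH}. We do not claim that $\tau_d$ is monotone in $d$, although $\min_{d'\le d}\tau_{d'}$ is monotone and has the same rate. Finally, the rate achieved by sparse Stokes constraints on a fixed set remains open.

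\appendix
\section{Construction of the kernel}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
We use a Jackson-type kernel. Let $T_N$ be the Chebyshev polynomial of degree $N$. Since $N$ is odd, $q(u)=T_N(u/2)/(u/2)$ is an even polynomial of degree $N-1$, and $|q(2\sin\vartheta)|=|\sin N\vartheta|/|\sin\vartheta|$. Therefore
\[
|q(u)|\le\min(N,2/|u|)\quad(|u|\le2),\qquad|q(u)|\ge N/2\quad(|u|\le1/N).
\]
For $z\ge1$, convexity and $T_N'(1)=N^2$ give $T_N(z)\ge N^2(z-1)$. Hence $|q(u)|\ge N^2/9\ge N$ for $|u|\ge9/4$.

Put $I=\int_{-1/4}^{1/4}q^{2s+2}$ and $\varphi=q^{2s+2}/I$. The bounds on $q$ give $(N/2)^{2s+1}\le I\le N^{2s+2}/2$. Consequently
\[
\int_{-2}^2u^{2s}\varphi(u)\,du\le\frac{2^{2s}}{I}\int_\R\min(N,2/|u|)^2\,du=\frac{2^{2s}\cdot8N}{I}\le16\Big(\frac4N\Big)^{2s}.
\]
The integral of $\varphi$ over $[-1/4,1/4]$ is $1$. By the last estimate, its integral over $1/4\le|u|\le2$ is at most $4^{2s}\cdot16(4/N)^{2s}=\eps$. This proves \eqref{eq:kernel}.

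Finally, $P(x)$ is the integral of $\varphi$ over $[x-2,x+1]$. If $-3/4\le x\le7/4$, this interval contains $[-1/4,1/4]$. Otherwise it contains an interval of length $1/2$ on which $|u|\ge9/4$, and there $\varphi\ge N^{2s+2}/I\ge2$. In both cases $P(x)\ge1$.
\end{proof}

\end{document}
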